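# Corners of a random array – the least singular value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_n$ be the $n\times n$ upper left corner of an infinite array of i.i.d. real subgaussian random variables with mean zero and variance one, and let $S_n$ be $\sqrt n$ times its least singular value. We determine the almost sure upper and lower envelopes of $S_n$ by exact integral tests. For example, $\limsup\,(S_n-\sqrt{2\log n})=-1$. This is the hard-edge counterpart of the law of fractional logarithm of Paquette and Zeitouni. We also show that Edelman's limit law holds with vanishing relative error far into the upper tail, that the extremes of $S_1,\dots,S_n$ have Gumbel and Fréchet limits, and that $\sum_{k\le n}1/S_k$ has $1$-stable fluctuations.

## 1 Introduction

### 1.1 The model and the question

Let $\xi$ be a real random variable with $\mathbb E\xi=0$, $\mathbb E\xi^2=1$ and $\mathbb Ee^{c\xi^2}<\infty$ for some $c>0$. It may be discrete, for instance a random sign. Fill an infinite array with independent copies of $\xi$, and let $A_n$ be its $n\times n$ upper left corner. Write $s(B)=\min_{\|v\|=1}\|Bv\|$ for the least singular value of a square or tall matrix $B$, and put
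$$S_n=\sqrt n\,s(A_n).$$

The size of $S_n$ governs how well conditioned a linear system with matrix $A_n$ is. The whole sequence appears when a system grows by one equation and one unknown at a time. It also appears in Gaussian elimination without pivoting, which passes through every corner.

Much is known for a single $n$. Let $S$ be a nonnegative random variable with
$$\mathbb P\{S>t\}=e^{-H(t)},\qquad H(t)=t^2/2+t\qquad(t\ge0).$$
Edelman [5] proved that $S_n$ converges in law to $S$ for Gaussian $\xi$. Tao and Vu [19] extended this to general $\xi$, with an additive error $O(n^{-c})$ in the distribution function. For the lower tail, Rudelson and Vershynin proved $\mathbb P\{S_n\le\varepsilon\}\le C\varepsilon+e^{-cn}$, see [15]. The constant was improved to $1+o(1)$ by Sah, Sahasrabudhe and Sawhney [18], and to $1$ for random signs by He and Cheng [8] and Gong [7]. For the upper tail, Nguyen and Vu [13] gave an exponential bound, which Litvak, Tikhomirov and Tomczak-Jaegermann [12] improved to $2e^{-ct^2}$.

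Kalai [9] asked what replaces the law of the iterated logarithm for the largest eigenvalue of the corners of a random Hermitian array. Paquette and Zeitouni [14] and Baslingker et al. [3] found the answer for the Gaussian unitary ensemble, a *law of fractional logarithm*. Bao et al. [1] extended it to Wigner matrices; see also Yang [22] for sample covariance matrices. Ferber, Montealegre and Vu [6] raised the question for other matrix parameters.

The laws of fractional logarithm concern a soft edge of the spectrum. We answer the same question at the hard edge, that is, for $S_n$. As far as we know, the answer was unknown even for Gaussian $\xi$. The closest results on several corners at once seem to be a description of the hard edge over a bounded number of steps [2], and Urschel's Fréchet law for the growth factor of a Gaussian matrix without pivoting [21].

### 1.2 A smaller model

Let $1\le b<n$. Write $A_n=(X\ \ Y)$, where $Y$ consists of the last $b$ columns. Choose an $n\times b$ matrix $Q$, depending only on $X$, whose columns are orthonormal and orthogonal to the columns of $X$. Put
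$$M=Q^{\mathsf T}Y,\qquad T=\sqrt b\,s(M).\tag{1.1}$$

If $A_n$ is invertible, then $Q^{\mathsf T}A_n=(0\ \ M)$ shows that the last $b$ rows of $A_n^{-1}$ form the matrix $M^{-1}Q^{\mathsf T}$. These rows behave like a random sample of all rows, so one expects $T\approx S_n$. This reduction is due to Tao and Vu [19].

Given $X$, the matrix $M$ is nearly Gaussian. Since $A_{n-b}$ is a submatrix of $X$, the sequence should therefore forget its past in $b$ steps. We shall show that $b$ can be a power of $\log n$, with errors small enough to control events of probability $1/n$.

### 1.3 The main results

**Theorem 1.1.**

(i) *If $t_n\ge0$ is nondecreasing, then*
$$\mathbb P\{S_n>t_n\text{ infinitely often}\}=\begin{cases}0&\text{if }\sum_n e^{-t_n^2/2-t_n}<\infty,\\ 1&\text{otherwise.}\end{cases}$$

(ii) *If $\varepsilon_n\ge0$ is nonincreasing, then*
$$\mathbb P\{S_n\le\varepsilon_n\text{ infinitely often}\}=\begin{cases}0&\text{if }\sum_n\varepsilon_n<\infty,\\ 1&\text{otherwise.}\end{cases}$$

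**Theorem 1.2.** *Uniformly for $0\le t\le n^{1/500}$,*
$$\mathbb P\{S_n>t\}=\bigl(1+O(n^{-1/200})\bigr)e^{-t^2/2-t}.$$

Let $Z_k=1/S_k=\|A_k^{-1}\|/\sqrt k$ if $A_k$ is invertible, and $Z_k=0$ otherwise.

**Theorem 1.3.**

(i) *For $x\in\mathbb R$ and $y>0$,*
$$\mathbb P\Bigl\{\max_{k\le n}H(S_k)\le\log n+x,\ \max_{k\le n}Z_k<ny\Bigr\}\to\exp\bigl(-e^{-x}-1/y\bigr).$$

(ii) *We have $n^{-1}\sum_{k\le n}Z_k-\log n\xrightarrow{d}W$, where $W$ is $1$-stable with*
$$\mathbb Ee^{\mathrm i\lambda W}=\exp\Bigl(\mathrm ic_*\lambda+\int_0^\infty\bigl(e^{\mathrm i\lambda x}-1-\mathrm i\lambda x\mathbf 1[x<1]\bigr)\frac{dx}{x^2}\Bigr),\qquad c_*=\int_0^\infty\frac{(1+u)e^{-H(u)}-\mathbf 1[u<1]}{u}\,du.$$

**Remark 1.1.** Since $2H(t)=(t+1)^2-1$, Theorem 1.1 gives, almost surely,
$$\limsup_{n\to\infty}\frac{(S_n+1)^2-2\log n}{\log\log n}=2,\qquad\liminf_{n\to\infty}\frac{\log(nS_n)}{\log\log n}=-1.$$
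In particular, $\limsup\,(S_n-\sqrt{2\log n})=-1$.

**Remark 1.2.** As $\|A_n\|/\sqrt n\to2$ almost surely [23], the condition number is $\kappa(A_n)\sim2n/S_n$. Hence, almost surely,
$$\liminf_{n\to\infty}\frac{\kappa(A_n)\sqrt{\log n}}{n}=\sqrt2,\qquad\limsup_{n\to\infty}\frac{\kappa(A_n)}{n^2(\log n)^a}=\begin{cases}\infty&\text{if }a\le1,\\0&\text{if }a>1.\end{cases}$$

**Remark 1.3.** Theorems 1.1 and 1.3 are exactly what one gets for independent copies of $S$. The soft edge is different: only about $n^{1/3}$ of the first $n$ largest eigenvalues are effectively independent [1]. We have not optimized the exponents in Theorem 1.2, and we do not treat complex or heavy-tailed entries.

Section 3 estimates the Gaussian tail and the rows of $A_n^{-1}$. Section 4 uses these estimates to find the law of $S_n$ given a slightly smaller corner, and proves Theorem 1.2. Section 5 shows that extreme values do not occur in clusters and deduces the other two theorems. The last step follows a classical scheme for dependent sequences, see Leadbetter [11] for maxima and Davis [4] for sums.

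## 2 Notations and quoted results

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm, and $\operatorname{col}(B)$ for the column space of $B$. Let $d_i(B)$ be the distance from column $i$ of $B$ to the span of the other columns.

If $B$ has full column rank, let $B^+=(B^{\mathsf T}B)^{-1}B^{\mathsf T}$. Then $\|B^+\|=1/s(B)$, and row $i$ of $B^+$ has norm $1/d_i(B)$. Thus
$$\|B^+\|_{\rm HS}^2=\sum_i d_i(B)^{-2}.\tag{2.1}$$

Let $\mathcal F_n$ be the $\sigma$-field generated by $A_n$. Positive constants $c,C$ may change from line to line and depend only on the law of $\xi$, unless stated otherwise. The index $n$ is always assumed large. We write $\operatorname{neg}(n)$ for a deterministic quantity that is $O(n^{-a})$ for every $a>0$, uniformly in the other parameters. The density of $S$ is at most $1$, and $\varepsilon/2\le\mathbb P\{S\le\varepsilon\}\le\varepsilon$ for $0\le\varepsilon\le1$.

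We use the following four results. In the first three, $y$ and $\Xi$ have independent entries distributed as $\xi$.

**(A)** [16, Theorem 2.1] For a fixed matrix $B$ and $u>0$,
$$\mathbb P\bigl\{\bigl|\|By\|-\|B\|_{\rm HS}\bigr|>u\bigr\}\le2\exp(-cu^2/\|B\|^2).$$
In particular, $\mathbb P\{|\langle v,y\rangle|>u\}\le Ce^{-cu^2}$ for unit vectors $v$.

**(B)** [15, Theorem 1.1] If $\Xi$ is $n\times m$ with $m\le n$, then for $\varepsilon>0$,
$$\mathbb P\bigl\{s(\Xi)\le\varepsilon(\sqrt n-\sqrt{m-1})\bigr\}\le(C\varepsilon)^{n-m+1}+e^{-cn}.$$
In particular, $A_n$ is singular with probability at most $e^{-cn}$.

**(C)** [15, Theorem 4.3] If $\Xi$ is $n\times(n-b)$ with $1\le b<cn$, then with probability at least $1-e^{-cn}$,
$$\operatorname{dist}(u,\mathbb Z^n)\ge c\min\{\|u\|,\sqrt n\}\quad\text{for all }u\perp\operatorname{col}(\Xi)\text{ with }\|u\|<c\sqrt n\,e^{cn/b}.$$

**(D)** [20, Theorem 2.2] Let $P_1,\dots,P_n$ be positive semidefinite $d\times d$ matrices of norm at most $L$. Let $I$ be a uniformly random $b$-subset of $\{1,\dots,n\}$, and let $\mu=(b/n)\|\sum_iP_i\|$. For $0<\delta<1$,
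$$\mathbb P\Bigl\{\Bigl\|\sum_{i\in I}P_i\Bigr\|\ge(1+\delta)\mu\Bigr\}\le d\,e^{-\delta^2\mu/(3L)}.$$
If $d=1$, then also $\mathbb P\{\sum_{i\in I}P_i\le(1-\delta)\mu\}\le e^{-\delta^2\mu/(2L)}$.

## 3 The Gaussian tail and the rows of the inverse

The exact law in the Gaussian case was found by Edelman [5]. We derive it in a form that gives uniform bounds.

**Lemma 3.1.** *Let $G$ be a $b\times b$ matrix of independent standard Gaussians, and let $T_G=\sqrt b\,s(G)$. For all $t\ge0$,*
$$e^{-H(t)}\le\mathbb P\{T_G>t\}\le e^{-(1-1/b)H(t)}.$$

*Proof.* The eigenvalues of $V=G^{\mathsf T}G$ have joint density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|\prod_i\lambda_i^{-1/2}e^{-\lambda_i/2}$. Shifting all of them by $x>0$ gives
$$\mathbb P\{s(G)^2>x\}=e^{-bx/2}\,\mathbb E\det(I+xV^{-1})^{-1/2}=e^{-bx/2}\,\mathbb E\exp\bigl(-xz^{\mathsf T}V^{-1}z/2\bigr),$$
where $z$ is an independent standard Gaussian vector in $\mathbb R^b$.

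By rotation invariance and $(V^{-1})_{11}=d_1(G)^{-2}$, the variable $z^{\mathsf T}V^{-1}z$ is distributed as $\|z\|^2/g^2$, where $g$ is a standard Gaussian independent of $z$. Since $\mathbb E\exp(-a^2/(2g^2))=e^{-a}$ for $a\ge0$, taking $x=t^2/b$ yields
$$\mathbb P\{T_G>t\}=e^{-t^2/2}\,\mathbb E\exp\bigl(-t\|z\|/\sqrt b\bigr).$$

The lower bound follows from Jensen's inequality. For the upper bound, Gaussian concentration shows that the last expectation is at most $\exp(-t\,\mathbb E\|z\|/\sqrt b+t^2/(2b))$. Finally, $\operatorname{Var}\|z\|\le1$ gives $\mathbb E\|z\|\ge\sqrt{b-1}\ge(1-1/b)\sqrt b$. ∎

Let $\rho_1,\dots,\rho_n$ be the rows of $A_n^{-1}$, and let $R_I$ be the matrix with rows $\rho_i$, $i\in I$. The next lemma shows that no row is much longer than the others. It plays the role of the comparison of distances in [19].

**Lemma 3.2.** *Let $\ell$ be an integer with $(\log n)^2\le\ell\le n/2$, and let $B$ consist of the first $n-1$ columns of $A_n$. With probability at least $1-Ce^{-c\ell}$, the matrix $A_n$ is invertible and*
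$$\|B^+\|_{\rm HS}^2\le2n/\ell+\ell\|B^+\|^2,\tag{3.1}$$
$$\max_i\|\rho_i\|^2\le C\ell^2\|A_n^{-1}\|^2/n.\tag{3.2}$$

*Proof.* Write $A=A_n$. Fix $\lfloor n/\ell\rfloor$ disjoint sets $I$ of $\ell$ column indices, one of which contains the last $\ell$ indices. Let $Y_I$ consist of the columns in $I$ and $X_I$ of the remaining columns. For $i\notin I$, let $\rho_{I,i}$ be the row of $X_I^+$ corresponding to column $i$.

Outside an event of probability $Cn^2e^{-c\ell}\le Ce^{-c'\ell}$, the matrix $A$ is invertible and, for all $I$, all $i\notin I$ and all $j$,
$$\|\rho_{I,i}\|^2\le2/\ell,\qquad\|\rho_{I,i}Y_I\|\le2\sqrt\ell\,\|\rho_{I,i}\|,\qquad d_j(A)^2\le\ell/4.\tag{3.3}$$
Invertibility follows from (B), and each inequality follows from (A):

- For the first, project column $i$ onto an $\ell$-dimensional subspace orthogonal to the other columns of $X_I$.
- For the second, condition on $X_I$. The map $Y_I\mapsto\rho_{I,i}Y_I$ has operator norm $\|\rho_{I,i}\|$ and Hilbert–Schmidt norm $\sqrt\ell\,\|\rho_{I,i}\|$.
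- For the third, take the inner product of column $j$ with a unit normal to the other columns.

Assume (3.3), and first let $I$ be the last block. On $\operatorname{col}(X_I)$, both $B^+$ and $A^{-1}$ act as $X_I^+$ padded with zeros. Moreover, $\|X_I^+\|_{\rm HS}^2\le2n/\ell$, and $\operatorname{col}(X_I)^\perp$ has dimension $\ell$. This proves (3.1), and also
$$\|A^{-1}\|_{\rm HS}^2\le2n/\ell+\ell\|A^{-1}\|^2.$$
By (2.1) and (3.3), $\|A^{-1}\|_{\rm HS}^2\ge4n/\ell$. Therefore
$$\|A^{-1}\|_{\rm HS}^2\le2\ell\|A^{-1}\|^2,\qquad\|A^{-1}\|^2\ge2n/\ell^2.\tag{3.4}$$

Now choose the block $I$ with the smallest $\|R_I\|_{\rm HS}$. Then
$$\|R_I\|_{\rm HS}^2\le(2\ell/n)\|A^{-1}\|_{\rm HS}^2\le4\ell^2\|A^{-1}\|^2/n,$$
which bounds the rows with $i\in I$. For $i\notin I$, multiplying the identity $X_IR_{I^c}+Y_IR_I=\mathrm{Id}$ on the left by $\rho_{I,i}$ gives
$$\rho_i=\rho_{I,i}-(\rho_{I,i}Y_I)R_I.$$
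Hence $\|\rho_i\|\le\sqrt{2/\ell}+\sqrt8\,\|R_I\|_{\rm HS}$. Since $2/\ell\le\ell\|A^{-1}\|^2/n$ by (3.4), we obtain (3.2). ∎

## 4 Reduction to a Gaussian block

Throughout this section, $X,Y,Q,M,T$ are as in Section 1.2, and
$$r=\lfloor n^{1/20}\rfloor,\qquad\eta=e^{-\sqrt n}.$$
The matrix $G$ is as in Lemma 3.1 and is independent of the array. Our goal is the following estimate, whose proof relies on the three lemmas after it.

**Proposition 4.1.** *Let $(\log n)^{20}\le b\le r$. For every $F\in\mathcal F_{n-b}$ and every $t\ge0$,*
$$\bigl|\mathbb P(F\cap\{S_n>t\})-\mathbb P(F)e^{-H(t)}\bigr|\le Cb^{-1/10}\min\{t,e^{-H(t)}\}\,\mathbb P(F)+C\exp(-b^{1/10}/2).$$

*Proof.* If $t<\exp(-n^{1/3})$, the claim follows from (B). If $t>b^{1/20}$, it follows by monotonicity from the case $t=b^{1/20}$. So let $\exp(-n^{1/3})\le t\le b^{1/20}$.

Put $\delta=b^{-1/5}$ and $T'=\sqrt b\,s(M+\eta G)$. With probability $1-O(e^{-cr^2})$, every column of $G$ has norm at most $r$, and then $|T-T'|\le r^2\eta\le\delta t$. By Lemma 4.1 below, outside an event of probability $C\exp(-cb^{1/5})$,
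$$T'>(1+3\delta)t\ \Longrightarrow\ S_n>t\ \Longrightarrow\ T'>(1-3\delta)t.\tag{4.1}$$

Let $u=(1\pm3\delta)t$. Lemma 3.1 gives $\mathbb P\{T_G>u\}=\exp(-(1+O(\delta))H(t))$. Since $\delta H(t)\le2b^{-1/10}$ and $H(t)e^{-H(t)}\le t$,
$$\mathbb P\{T_G>u\}=e^{-H(t)}+O\bigl(b^{-1/10}\min\{t,e^{-H(t)}\}\bigr).\tag{4.2}$$
Also, the smaller of $\mathbb P\{T_G>u\}$ and $\mathbb P\{T_G\le u\}$ is $O(\min\{t,e^{-H(t)}\})$.

Apply (4.4) of Lemma 4.3 to whichever of these two events is less likely. On the event $\mathcal G$ of that lemma, we find that $\mathbb P\{T'>u\mid X\}$ equals the right side of (4.2), up to $O(e^{-cr^2})$. Both $F$ and $\mathcal G$ are determined by $X$. Integrating over $F\cap\mathcal G$ and using (4.1) completes the proof. ∎

*Proof of Theorem 1.2.* Take $b=r$ and let $F$ be the whole sample space. For $t\le n^{1/500}$ we have $H(t)=o(b^{1/10})$, so the additive error is $o(n^{-1/200}e^{-H(t)})$. ∎

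**Lemma 4.1.** *Let $(\log n)^{20}\le b\le r$ and $\delta=b^{-1/5}$. With probability at least $1-C\exp(-cb^{1/5})$,*
$$(1-\delta)T\le S_n\le(1+\delta)T.$$

*Proof.* Condition on a matrix $A_n$ satisfying Lemma 3.2 with $\ell=\lceil b^{1/5}\rceil$. Let $I$ be an independent uniformly random $b$-subset of the indices.

Apply (D) with $P_i=\rho_i^{\mathsf T}\rho_i$. Then $\mu=(b/n)\|A_n^{-1}\|^2$, and (3.2) allows us to take $L$ with $\mu/L\ge cb/\ell^2$. Thus $\|R_I\|^2\le(1+\delta)\mu$, except with probability $n\exp(-cb^{1/5})$.

Next choose a unit vector $v$ with $\|A_n^{-1}v\|=\|A_n^{-1}\|$, and apply (D) to the scalars $(\rho_iv)^2$. This gives $\|R_I\|^2\ge\|R_Iv\|^2\ge(1-\delta)\mu$, except with probability $\exp(-cb^{1/5})$.

Permuting the columns of $A_n$ preserves its law and permutes the rows of its inverse. So the same bounds hold, with the same unconditional probability, when $I$ is the set of the last $b$ indices. In that case $R_I=M^{-1}Q^{\mathsf T}$, and hence $\|R_I\|^2/\mu=S_n^2/T^2$. ∎

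The following lemma uses the projection method for delocalization from [13, 17].

**Lemma 4.2.** *Let $1\le b\le r$. With probability at least $1-Ce^{-cr}$, every row $q_i$ of $Q$ satisfies $\|q_i\|\le12r/\sqrt n$.*

*Proof.* Let $x_1,\dots,x_n\in\mathbb R^{n-b}$ be the rows of $X$. Fix $\lfloor n/(2r)\rfloor$ disjoint sets $I$ of $2r$ row indices.

For $i\notin I$, the rows outside $I\cup\{i\}$ span a subspace of codimension at least $2r+1-b\ge r$. Let $\pi$ be the projection onto an $r$-dimensional subspace orthogonal to these rows, chosen as a function of them. By (A) and a union bound, with probability at least $1-Ce^{-cr}$,
$$\sqrt r/2\le\|\pi x_j\|\le2\sqrt r\qquad\text{for all }I,\ i\notin I\text{ and }j\in I\cup\{i\}.$$

On this event, let $u\perp\operatorname{col}(X)$ be a unit vector. Applying $\pi$ to $\sum_ju_jx_j=0$ gives $|u_i|\le4\sum_{j\in I}|u_j|$. This also holds trivially for $i\in I$. Some block $I$ has $\sum_{j\in I}u_j^2\le4r/n$, so the Cauchy–Schwarz inequality gives $|u_i|\le12r/\sqrt n$ for all $i$. The lemma follows because $\|q_i\|=\max_{\|v\|=1}|(Qv)_i|$. ∎

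**Lemma 4.3.** *Let $1\le b\le r$. There is an event $\mathcal G$, determined by $X$, with $\mathbb P(\mathcal G^c)\le Ce^{-cr}$, on which the following holds.*

*Let $y$ be a column of $Y$, and let $g$ be an independent standard Gaussian vector in $\mathbb R^b$, with density $\varphi$. Given $X$, the density $\varphi_X$ of $Q^{\mathsf T}y+\eta g$ satisfies*
$$\varphi_X(x)=\bigl(1+O(n^{-3/10})\bigr)\varphi(x)\qquad\text{uniformly for }\|x\|\le r.\tag{4.3}$$
*Consequently, uniformly over Borel sets $\mathcal B$ of $b\times b$ matrices,*
$$\mathbb P\{M+\eta G\in\mathcal B\mid X\}=\bigl(1+O(n^{-1/4})\bigr)\mathbb P\{G\in\mathcal B\}+O(e^{-cr^2}).\tag{4.4}$$

*Proof.* Let $\mathcal G$ be the event that the conclusions of Lemma 4.2 and of (C) hold for $X$, and fix such an $X$. We combine Cramér's exponential tilting with the characteristic function estimate of [15, Section 3].

Put $\Lambda(w)=\mathbb Ee^{w\xi}$ for $w\in\mathbb C$. With the bilinear dot product on $\mathbb C^b$, let
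$$\Phi(z)=\mathbb E\bigl[e^{z\cdot(Q^{\mathsf T}y+\eta g)}\mid X\bigr]=e^{\eta^2z\cdot z/2}\prod_{i=1}^n\Lambda(q_i\cdot z).$$
Fourier inversion of the function $v\mapsto e^{x\cdot v}\varphi_X(v)$ at the point $x$ gives
$$\varphi_X(x)=(2\pi)^{-b}\int_{\mathbb R^b}e^{-x\cdot(x+\mathrm i\theta)}\,\Phi(x+\mathrm i\theta)\,d\theta.\tag{4.5}$$

First let $\|\theta\|\le r$, and write $z=x+\mathrm i\theta$. Near zero, $\Lambda(w)=\exp(w^2/2+O(|w|^3))$. Furthermore,
$$\sum_i(q_i\cdot z)^2=z\cdot z,\qquad\sum_i|q_i\cdot z|^3\le\frac{12r}{\sqrt n}\|z\|^3=O(n^{-3/10}).$$
So the integrand in (4.5) is $(1+O(n^{-3/10}))\exp(-\|x\|^2/2-\|\theta\|^2/2)$. As $b\le r$, this region contributes $(1+O(n^{-3/10}))\varphi(x)$.

For general $\theta$, the estimate just obtained for $\Phi(x)$ bounds the modulus of the integrand by
$$2e^{-\|x\|^2/2}\,e^{-\eta^2\|\theta\|^2/2}\prod_i|\psi_i(q_i\cdot\theta)|,\qquad\psi_i(w)=\frac{\Lambda(q_i\cdot x+\mathrm iw)}{\Lambda(q_i\cdot x)}.$$
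Here $\psi_i$ is the characteristic function of the law of $\xi$ tilted by $q_i\cdot x\in[-1,1]$.

Let $\xi'$ be an independent copy of $\xi$. Fix a constant $L$ for which the event $\mathcal A=\{|\xi|,|\xi'|\le L,\ |\xi-\xi'|\ge1/L\}$ has positive probability. On $[-L,L]$, every tilted law has density at least $c$ with respect to the law of $\xi$. Hence
$$1-|\psi_i(w)|^2\ge c\,\mathbb E\bigl[1-\cos(w(\xi-\xi'));\mathcal A\bigr]\ge c\,\mathbb E\Bigl[\operatorname{dist}\Bigl(\frac{w(\xi-\xi')}{2\pi},\mathbb Z\Bigr)^2;\mathcal A\Bigr].$$
Using $|\psi|\le\exp(-(1-|\psi|^2)/2)$ and then (C), we get, for $\|\theta\|\le\exp(n^{4/5})$,
$$\prod_i|\psi_i(q_i\cdot\theta)|\le\exp\Bigl(-c\,\mathbb E\Bigl[\operatorname{dist}\Bigl(\frac{\xi-\xi'}{2\pi}Q\theta,\mathbb Z^n\Bigr)^2;\mathcal A\Bigr]\Bigr)\le\exp\bigl(-c\min\{\|\theta\|^2,n\}\bigr).$$

The region $\|\theta\|>r$ therefore contributes at most $2\varphi(x)$ times
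$$\int_{\|\theta\|>r}e^{-c\|\theta\|^2}d\theta+e^{-cn}\int_{\mathbb R^b}e^{-\eta^2\|\theta\|^2/2}d\theta+\int_{\|\theta\|>\exp(n^{4/5})}e^{-\eta^2\|\theta\|^2/2}d\theta.$$
All three terms are $O(e^{-cr^2})$, because $b\le r$ and $\eta^{-b}\le\exp(n^{11/20})$. This proves (4.3).

Given $X$, the $b$ columns of $M+\eta G$ are independent with density $\varphi_X$. By (A), all columns of $M+\eta G$ and of $G$ have norm at most $r$, except with probability $O(e^{-cr^2})$. Multiplying (4.3) over the columns gives (4.4), since $bn^{-3/10}\le n^{-1/4}$. ∎

## 5 Comparison with an independent sequence

Let $b_k=\lceil(\log k)^{20}\rceil$. Apply Proposition 4.1 to the event on which $\mathbb P\{S_k\le t\mid\mathcal F_{k-b_k}\}$ exceeds $\mathbb P\{S\le t\}$, and to its complement. This gives, uniformly in $t\ge0$,
$$\mathbb E\bigl|\mathbb P\{S_k\le t\mid\mathcal F_{k-b_k}\}-\mathbb P\{S\le t\}\bigr|\le\frac{C\min\{t,e^{-H(t)}\}}{(\log k)^2}+\operatorname{neg}(k).\tag{5.1}$$

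It remains to control indices at distance less than $b_k$. The next lemma says that no likely enough history, even up to the previous step, makes an extreme value probable.

**Lemma 5.1.** *Let $F\in\mathcal F_{n-1}$.*

(i) *For $t\ge\sqrt{\log n}$,*
$$\mathbb P(F\cap\{S_n>t\})\le C\exp\bigl(-c(\log n)^{1/3}\bigr)\mathbb P(F)+\operatorname{neg}(n).$$

(ii) *For $\varepsilon\ge0$,*
$$\mathbb P(F\cap\{S_n\le\varepsilon\})\le C(\log n)^2\varepsilon^{1/3}\,\mathbb P(F)+C\varepsilon^{4/3}+\operatorname{neg}(n).$$

We postpone its proof to Sections 5.1 and 5.2, and deduce the theorems first.

**Lemma 5.2.** *Let $m$ be large. For $m\le k\le n$, let $h_k:[0,\infty)\to\mathbb C$ be measurable with $|h_k|\le1$, and put $f_k=1-h_k$. Then*
$$\Bigl|\mathbb E\prod_{k=m}^nh_k(S_k)-\prod_{k=m}^n\mathbb Eh_k(S)\Bigr|\le\sum_{k=m}^n(\alpha_k+\beta_k),$$
*where*
$$\alpha_k=\mathbb E\bigl|\mathbb E[f_k(S_k)\mid\mathcal F_{k-b_k}]-\mathbb Ef_k(S)\bigr|,\qquad\beta_k=\sum_{\substack{k-b_k<j<k\\ j\ge m}}\mathbb E\Bigl[|f_j(S_j)|\bigl(|f_k(S_k)|+\mathbb E|f_k(S)|\bigr)\Bigr].$$

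*Proof.* Let $D_k=\prod_{j=m}^kh_j(S_j)$, with $D_k=1$ for $k<m$. Then
$$\mathbb ED_k-\mathbb Eh_k(S)\,\mathbb ED_{k-1}=-\mathbb E\bigl[D_{k-1}\bigl(f_k(S_k)-\mathbb Ef_k(S)\bigr)\bigr].$$
Replacing $D_{k-1}$ by $D_{k-b_k}$ changes the right side by at most $\beta_k$. The resulting expression has modulus at most $\alpha_k$. Since $|\mathbb Eh_k(S)|\le1$, the claim follows by induction. ∎

**Corollary 5.1.** *For $m\le k\le n$, let $J_k$ be a set of the form $[0,\varepsilon_k]$, $(t_k,\infty)$, or the union of two such sets. Suppose that $p_k=\mathbb P\{S\in J_k\}\le C_0/k$. Then*
$$\Bigl|\mathbb P\{S_k\notin J_k\text{ for all }m\le k\le n\}-\prod_{k=m}^n(1-p_k)\Bigr|\le\frac{C}{\log m},$$
*where $C$ may depend on $C_0$ but not on $n$.*

*Proof.* We may assume that $m$ is large. Then $\varepsilon_k\le2C_0/k$ and $t_k\ge\sqrt{\log k}$. Apply Lemma 5.2 with $f_k=\mathbf 1_{J_k}$. By (5.1),
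$$\alpha_k\le\frac{C}{k(\log k)^2},\qquad\mathbb P\{S_j\in J_j\}\le\frac Cj.$$
Lemma 5.1, with $F=\{S_j\in J_j\}$, now gives
$$\beta_k\le Cb_k\bigl(k^{-1}e^{-c(\log k)^{1/3}}+k^{-4/3}\bigr)\le\frac{C}{k(\log k)^2}.$$
Sum over $k\ge m$. ∎

*Proof of Theorem 1.1.* Let $J_k=(t_k,\infty)$ in (i) and $J_k=[0,\varepsilon_k]$ in (ii), and put $p_k=\mathbb P\{S\in J_k\}$. The series in the theorem converges exactly when $\sum p_k$ does. In that case (5.1) gives $\sum\mathbb P\{S_k\in J_k\}<\infty$, and the Borel–Cantelli lemma applies.

Suppose that $\sum p_k=\infty$. Since $p_k$ is nonincreasing, Cauchy's condensation test shows that $\sum\min\{p_k,1/k\}=\infty$. Shrinking the intervals $J_k$, we may therefore assume that $p_k\le1/k$. Letting $n\to\infty$ in Corollary 5.1 gives
$$\mathbb P\{S_k\notin J_k\text{ for all }k\ge m\}\le C/\log m.$$
The left side is nondecreasing in $m$, so it is zero for every $m$. ∎

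*Proof of Theorem 1.3.* Put $m=\lceil n^{1/3}\rceil$. By Theorem 1.1, almost surely $S_k\ge k^{-3/2}$ and $H(S_k)\le2\log k$ for all large $k$. Hence, almost surely,
$$\sum_{k<m}Z_k=o(n),\qquad\max_{k<m}H(S_k)-\log n\to-\infty,$$
and $Z_k=\min\{1/S_k,n^2\}$ for all $m\le k\le n$ once $n$ is large. We may thus discard the indices $k<m$ and use this truncation, with the convention $1/0=\infty$.

For (i), apply Corollary 5.1 with $J_k=[0,1/(ny)]\cup(t,\infty)$, where $H(t)=\log n+x$. Here $p_k=(e^{-x}+1/y+o(1))/n$, which gives the stated limit.

For (ii), fix $\lambda\in\mathbb R$, on which constants may now depend. Apply Lemma 5.2 with
$$h_k(u)=h(u)=\exp\bigl(\mathrm i\lambda\min\{1/u,n^2\}/n\bigr),\qquad f=1-h.$$
We have
$$f(u)=-\frac{\mathrm i\lambda}{n}\int_0^{n^2}e^{\mathrm i\lambda z/n}\,\mathbf 1[u\le1/z]\,dz.$$
By (5.1), for $m\le k\le n$,
$$\alpha_k\le\frac Cn\int_0^{n^2}\Bigl(\frac{\min\{1,1/z\}}{(\log n)^2}+\operatorname{neg}(n)\Bigr)dz\le\frac{C}{n\log n}.$$
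The same representation shows that $\mathbb E|f(S_k)|$ and $\mathbb E|f(S)|$ are $O(n^{-1}\log n)$.

Let $\varepsilon=n^{-9/10}$. For $u>\varepsilon$ we have $|f(u)|\le Cn^{-1/10}$. Hence, for $m\le j<k\le n$,
$$\mathbb E|f(S_j)f(S_k)|\le Cn^{-11/10}\log n+4\,\mathbb P\{S_j\le\varepsilon,\ S_k\le\varepsilon\}.$$
By (5.1) and Lemma 5.1(ii), the last probability is $O(n^{-6/5}(\log n)^2)$. So $\beta_k=O(n^{-11/10}(\log n)^{21})$, and $\sum_k(\alpha_k+\beta_k)\to0$.

Thus the characteristic function of our truncated sum differs by $o(1)$ from the one obtained with independent copies of $S$. For these copies, the truncation and the first $m$ terms are again negligible. Finally,
$$\mathbb P\{1/S>z\}\sim1/z\quad(z\to\infty),\qquad\mathbb E[1/S;\,1/S<n]=\int_{1/n}^\infty\frac{1+u}{u}e^{-H(u)}du=\log n+c_*+o(1).$$
The classical limit theorem for i.i.d. variables with such a tail, a special case of [10, Theorem 15.28], gives the limit $W$. ∎

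### 5.1 Proof of Lemma 5.1 (i)

Write $A_n=(B\ \ y)$, where $y$ is the last column. The event $F$ is determined by $B$. Let $\nu$ be a unit vector orthogonal to $\operatorname{col}(B)$, chosen as a function of $B$. If $B$ has full column rank, then
$$v=\begin{pmatrix}-B^+y\\1\end{pmatrix}\quad\text{satisfies}\quad A_nv=\langle\nu,y\rangle\nu.\tag{5.2}$$
Also $s(A_n)\le s(B)$. Therefore $S_n>t$ implies that $B$ has full column rank and
$$\|B^+\|^2<n/t^2,\qquad|\langle\nu,y\rangle|>t\|B^+y\|/\sqrt n.\tag{5.3}$$

Put $\gamma=(\log n)^{-2/3}$. Let $\mathcal D$ be the event that $B$ has full column rank and $\|B^+\|_{\rm HS}^2<\gamma n$. Fix $B$ of full column rank, outside $\mathcal D$, and satisfying the first inequality in (5.3). By (A),
$$\mathbb P\{\|B^+y\|<\sqrt{\gamma n}/2\mid B\}+\mathbb P\{|\langle\nu,y\rangle|>t\sqrt\gamma/2\mid B\}\le Ce^{-c\gamma t^2}.$$
The second inequality in (5.3) forces one of these two events. Since $\gamma t^2\ge(\log n)^{1/3}$, it suffices to show that $\mathbb P(\mathcal D)=\operatorname{neg}(n)$. An estimate of this kind for square matrices appears in [12]; we give a direct argument.

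Let $\ell=\lfloor1/(32\gamma)\rfloor$, and let $I$ be an independent uniformly random set of $\ell$ columns of $B$. On $\mathcal D$, identity (2.1) and Markov's inequality show that
$$\sum_{i\in I}d_i(B)^{-2}\le4\ell\gamma$$
with conditional probability at least $1/2$. When this holds, the Cauchy–Schwarz inequality gives
$$\sum_{i\in I}d_i(B)^2\ge\frac{\ell}{4\gamma}\ge8\ell^2.$$

Let $\pi$ be the projection onto the orthogonal complement of the columns outside $I$. When those columns are linearly independent, $\pi$ has rank $\ell+1$. Writing $B_I$ for the columns in $I$, we have $\sum_{i\in I}d_i(B)^2\le\|\pi B_I\|_{\rm HS}^2$.

Condition on $I$ and on the columns outside $I$. The linear map $B_I\mapsto\pi B_I$ has operator norm $1$ and squared Hilbert–Schmidt norm $\ell(\ell+1)\le2\ell^2$. By (A), the event $\|\pi B_I\|_{\rm HS}^2\ge8\ell^2$ has conditional probability at most $2e^{-c\ell^2}$. Consequently,
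$$\mathbb P(\mathcal D)\le4e^{-c\ell^2}\le4\exp\bigl(-c'(\log n)^{4/3}\bigr)=\operatorname{neg}(n).\qquad∎$$

### 5.2 Proof of Lemma 5.1 (ii)

The case $\varepsilon=0$ follows from (B), and the case $\varepsilon>1/8$ is trivial. Let $0<\varepsilon\le1/8$, and keep the notation of Section 5.1. Put $K=\varepsilon^{-2/3}$ and $\ell=\lceil(\log n)^2\rceil$.

Since $\sqrt n-\sqrt{n-2}\ge1/\sqrt n$, estimate (B) gives
$$\mathbb P\{s(B)\le1/(K\sqrt n)\}\le CK^{-2}+e^{-cn}.$$
Combine this with (3.1), and with (A) conditionally on $B$. Outside an event of probability $C\varepsilon^{4/3}+\operatorname{neg}(n)$, the matrix $A_n$ is invertible and
$$\|B^+\|\le K\sqrt n,\qquad\|B^+y\|\le2\sqrt\ell\,\|B^+\|_{\rm HS}\le C\ell K\sqrt n.\tag{5.4}$$

By (5.2),
$$A_n^{-1}=\begin{pmatrix}B^+\\0\end{pmatrix}+\frac{v\nu^{\mathsf T}}{\langle\nu,y\rangle},$$
as one checks separately on $\operatorname{col}(B)$ and on $\nu$. If (5.4) holds and $S_n\le\varepsilon$, it follows that
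$$\frac1\varepsilon\le K+\frac{C\ell K}{|\langle\nu,y\rangle|}.$$
As $K\le1/(2\varepsilon)$, this forces $|\langle\nu,y\rangle|\le u$, where $u=C\ell\varepsilon^{1/3}$.

Now apply Lemma 4.3 with $b=1$, so that $X=B$ and $Q=\nu$. A standard Gaussian $g$ has $\mathbb P\{|g|\le1\}>1/2$. Hence, on $\mathcal G$ and for $u\le1$, (4.3) gives
$$\mathbb P\{|\langle\nu,y\rangle|\le u\mid B\}\le2\,\mathbb P\{|\langle\nu,y\rangle+\eta g|\le u+\eta\mid B\}\le C(u+\eta).$$
For $u>1$ the final bound is trivial. Integrating over $F\cap\mathcal G$ and adding the probabilities of the excluded events proves (ii). ∎
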